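\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Sharp return estimates for balanced excited walks]{Sharp return estimates and an invariance principle for balanced excited random walks in dimensions at least three}
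\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A balanced excited random walk on $\ZZ^d$ uses one set of coordinate axes
when it leaves a vertex for the first time and another set afterwards.
For every such walk with $d\ge3$, we prove that the probability of being at
a given vertex at time $n$ is $O(n^{-d/2})$, with a matching lower bound
when the two sets overlap. We also prove that the range is asymptotic to a
positive multiple of $n$, that the walk converges to a nondegenerate
Brownian motion, and that its escape rate is given by the
Dvoretzky--Erd\H os test. The proofs use cut times of a planar projection,
seen backwards from the current position.
\end{abstract}
\maketitle

\section{Introduction}

An excited random walk changes its step law once the current vertex has
been visited before. In the original model of Benjamini and Wilson
\cite{BW}, new vertices create a drift, and limit theorems can be derived
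from regeneration times; see the survey \cite{KZ}. Without a drift, other
sources of independence are needed. Bolthausen, Sznitman and Zeitouni
\cite{BSZ} found one for certain random environments, in the cut times of a
simple random walk component of dimension at least five, and Holmes and Sun
\cite{HS} applied their method to cookie environments. Elboim and Kozma
\cite{EK} recently used an induction on scales to prove that weakly
once-reinforced random walk in high dimensions has a Brownian limit.

This paper concerns balanced excited walks. They are martingales, so their
behavior on large scales is governed by the frequency of new vertices. We
show that in dimensions at least three this frequency has a deterministic
positive limit, and we deduce sharp forms of transience.

\subsection{The model and main results}
Fix $1\le d_1,d_2\le d$ with $d_1+d_2\ge d$. Let $\mu_1$ and $\mu_2$ be the
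uniform laws on $\{\pm e_i:i\le d_1\}$ and $\{\pm e_i:i>d-d_2\}$, where
$e_1,\dots,e_d$ is the standard basis of $\ZZ^d$. The walk $M(d,d_1,d_2)$
has $S_0=0$. Given its past, $S_{n+1}-S_n$ has law $\mu_1$ if
$S_n\notin\{S_0,\dots,S_{n-1}\}$ and law $\mu_2$ otherwise. We speak of a
\emph{first} and a \emph{later departure}, respectively. The walk is
\emph{overlapping} if $d_1+d_2>d$. Its range is
$R_n=|\{S_0,\dots,S_{n-1}\}|$.

The model is due to Benjamini, Kozma and Schapira \cite{BKS}, who showed
that $M(4,2,2)$ is transient. Transience was then obtained for $M(3,1,2)$
by Peres, Schapira and Sousi \cite{PSS}, and for all but one of the
overlapping walks with $d\ge4$ by Camarena, Panizo and Ram\'irez
\cite{CPR}. For $M(3,2,1)$ and $M(3,3,1)$, Peres and Qin \cite{PQ} proved
that the Green function decays faster than every power of the logarithm of
the distance, and that eventually
$R_n\ge cn(\log n)^{-3/2}(\log\log n)^{-3}$. Qin \cite{Qin} settled the
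other cases with $d\ge3$. For $M(3,2,2)$, $M(3,3,2)$ and $M(4,3,2)$, the main
results of that paper are
\begin{equation}\label{eq-qin}
 \sum_{k\ge n}\PP(S_k=v)\le C_v\exp\{-c(\log n)^{1/4}\},\qquad
 |S_n|=n^{1/2+o(1)}\quad\text{almost surely}.
\end{equation}
For the planar models, see \cite{AHR,Qin2}.

Our first theorem sharpens both parts of \eqref{eq-qin} and applies to
every model with $d\ge3$.

\begin{theorem}\label{thm-upper}
Let $S$ be the $M(d,d_1,d_2)$ walk with $d\ge3$. There is $C<\infty$ such
that for all $n\ge1$ and $v\in\ZZ^d$,
\begin{equation}\label{eq-upper}
 \PP(S_n=v)\le\frac{C}{(\sqrt n+|v|)^{d}},\qquad
 \sum_{k\ge n}\PP(S_k=v)\le\frac{C}{(\sqrt n+|v|)^{d-2}}.
\end{equation}
Moreover, if $\psi:[1,\infty)\to(0,\infty)$ decreases to zero, then almost
surely
\begin{equation}\label{eq-test}
 \liminf_{n\to\infty}\frac{|S_n|}{\sqrt n\,\psi(n)}=
 \begin{cases}
 \infty&\text{if }\sum_j\psi(2^j)^{d-2}<\infty,\\
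 0&\text{otherwise.}
 \end{cases}
\end{equation}
\end{theorem}

Since $\EE|S_n|^2=n$, we always have $\sup_v\PP(S_n=v)\ge cn^{-d/2}$, so
the exponent cannot be improved. For overlapping walks the lower bound
holds vertex by vertex.

\begin{theorem}\label{thm-lower}
Suppose that $d\ge3$ and $d_1+d_2>d$. There are $c>0$ and $n_0$ such that
$\PP(S_n=v)\ge cn^{-d/2}$ whenever $n\ge\max(n_0,|v|^2)$ and $n+\|v\|_1$ is
even. Consequently, uniformly in $n\ge1$ and $v\in\ZZ^d$,
\[
 \sum_{k\ge n}\PP(S_k=v)\asymp(\sqrt n+|v|)^{2-d}.
\]
\end{theorem}

For $M(3,2,2)$, the sum in \eqref{eq-qin} therefore has exact order
$n^{-1/2}$, and $|S_n|\ge\sqrt n/(\log n)^\beta$ holds eventually if and
only if $\beta>1$. Both theorems rest on a uniform version of the
following result.

\begin{theorem}\label{thm-ip}
Let $S$ be the $M(d,d_1,d_2)$ walk with $d\ge3$. There are constants
$p\in(0,1)$ and $c>0$ such that
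\[
 R_n=pn+O\bigl(n\,e^{-c(\log n)^{1/3}}\bigr)\qquad\text{almost surely}.
\]
The walk can be coupled with a Brownian motion $W$ with the positive
definite covariance matrix
$\Sigma=p\operatorname{Cov}(\mu_1)+(1-p)\operatorname{Cov}(\mu_2)$ so that
\[
 |S_n-W_n|=O\bigl(\sqrt n\,e^{-c(\log n)^{1/3}}\bigr)
 \qquad\text{almost surely}.
\]
In particular, $(S_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law
to $W$.
\end{theorem}

\subsection{Proof strategy}
Each model has a linear projection onto $\ZZ^2$ whose successive moves form
a simple random walk $U$. As in \cite{PSS}, we use these moves as a clock,
and we call its units \emph{rounds}. If the walk avoids its entire earlier
path during rounds $k,\dots,t$, then it behaves in round $t$ exactly like a
new walk started in round $k$. Two walks with different pasts, driven by
the same randomness, therefore agree in round $t$ if they share such a $k$.
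Taking $k$ to be a cut time of the projection is the idea of \cite{BSZ}.

Here $U$ is recurrent and has no global cut times. However, $k$ may depend
on $t$, and nothing after round $t$ matters, much as in coupling from the
past \cite{PW}. Looking backwards from $t$ over many scales, we find with
high probability a time $k$ that cuts a piece of $U$ much longer than
$t-k$. The older part of the path is handled in $\ZZ^d$. Since $d\ge3$,
a thin neighborhood of it has small density, and an
Alexandrov--Bakelman--Pucci estimate shows that few rounds begin there.
Thus most rounds agree with those of independent copies of the walk run in
shorter blocks. The error is smaller than every negative power of
$\log n$, so all preliminary estimates may lose logarithmic factors. This
proves Theorem \ref{thm-ip} in Section \ref{sec-range}.

The argument allows any sufficiently sparse set of previously visited
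vertices. In Section \ref{sec-return} we can therefore apply it on
geometrically shrinking time intervals approaching $n$, with summable
errors. A decomposition according to the largest scale at which the past
fails to be sparse near the target then gives Theorems \ref{thm-upper}
and \ref{thm-lower}.

From now on $d\ge3$. The letters $c,C$ stand for positive constants that
depend only on the model and need not be the same at each occurrence, and
$f\asymp g$ means that $f/g$ lies between two such constants. We write
$B(x,r)$ for the closed Euclidean ball in the relevant lattice, and
\[
 L=\log N,\qquad \eps_N=\exp\{-c(\log N)^{1/3}\}.
\]
The constant in $\eps_N$ will be decreased finitely many times. For large
$N$, this absorbs the quantities $L^C\sqrt{\eps_N}$ and
$\sum_{j\ge0}\eps_{2^jN}$ into $\eps_N$.

\section{Cut-time, sparsity and occupation estimates}

Three estimates are needed in Section \ref{sec-range}. The first finds cut
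times of a planar walk, the second shows that the visited set is sparse,
and the third bounds the time spent in a set in terms of its size.

\subsection{Planar cut times}
Let $V$ be planar simple random walk from the origin, and write $V[0,i]$
and $V(i,n]$ for the sets visited in the indicated intervals. We call $i<n$
a \emph{cut time} of $V[0,n]$ if $V[0,i]\cap V(i,n]=\emptyset$. Lawler
\cite{Lawler96} proved that, for large $n$,
\begin{equation}\label{eq-lawler}
\begin{gathered}
 \PP(n\text{ is a cut time of }V[0,2n])\le Cn^{-\zeta},\\
 \PP(V[0,n]\text{ has at least }cn^{1-\zeta}\text{ cut times})\ge c,
\end{gathered}
\end{equation}
where $\zeta=5/8$ by \cite{LSW}. We also use the standard annulus estimate
\cite[Section 6.4]{LL}: for $r\ge1$ and $b\ge2$, a planar simple random
walk started outside $B(0,2r)$ satisfies
\begin{equation}\label{eq-annulus}
 \PP\bigl(\text{it leaves }B(0,br)\text{ before entering }B(0,r)\bigr)
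 \ge c/\log b .
\end{equation}

\begin{lemma}\label{lem-cut}
Let $b$ be a sufficiently large integer and $h\ge1$. With probability at
least $1-Ce^{-ch/\log b}-Che^{-cb}$, there is $1\le j\le h$ such that
$V[0,b^{j+1}]$ has a cut time $i\le2b^j$.
\end{lemma}
\begin{proof}
We first find $a\in(0,1)$ such that, for all large $n$ and all $b\ge2$,
\begin{equation}\label{eq-onescale}
 \PP\bigl(\exists\,i<n:\ V(i,bn]\cap\bigl(V[0,i]\cup B(0,a\sqrt n)\bigr)
 =\emptyset\bigr)\ge c/\log b .
\end{equation}
By \eqref{eq-lawler}, the expected number of cut times of $V[0,n]$ within
$2\delta n$ of $0$ or $n$ is at most $C(\delta n)^{1-\zeta}$. For a small
fixed $\delta$, there is thus a cut time in $[2\delta n,(1-2\delta)n]$ with
probability at least some $c_0>0$.

Let $f$ be the first coordinate of $V$ and put
$D_i^\pm=\max_{(i,n]}(\pm f)-\max_{[0,i]}(\pm f)$. Linear Brownian motion
on $[0,1]$ attains its maximum and its minimum at unique and distinct
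times. By Donsker's theorem, $n^{-1/2}\min_i\max(|D_i^+|,|D_i^-|)$
therefore converges in law to a strictly positive random variable. For
small $a$ it is at least $3a$ with probability at least $1-c_0/2$.
Reflection exchanges $D^+$ and $D^-$. Time reversal changes their signs and
sends a cut time $i$ to the cut time $n-1-i$. Hence, with probability at
least $c_0/8$, there is a cut time $i\ge\delta n$ with
$D_i^+\ge3a\sqrt n$. Planar Brownian motion does not return to the origin,
so after decreasing $a$ we may also require
\[
 V[0,n]\subseteq B(0,\sqrt n/a),\qquad
 V[\delta n,n]\cap B(0,a\sqrt n)=\emptyset,
\]
and retain probability $c_0/16$. On this event, one of the levels
$\lambda=ka\sqrt n$, $1\le k\le a^{-2}$, satisfies
$\max_{[0,i]}f+2a\sqrt n\le\lambda\le\max_{[0,n]}f$.

It follows that for some deterministic $\lambda$, with
$\tau=\inf\{l:f_l\ge\lambda\}$, the following event has probability at
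least $c$: we have $\tau\le n$, and for some $i<\tau$ the set
$F=V[0,i]\cup B(0,a\sqrt n)$ is disjoint from $V(i,\tau]$ and contained in
$B(0,\sqrt n/a)\cap\{u:u_1\le\lambda-a\sqrt n\}$. This event is determined
at time $\tau$. By gambler's ruin, $f$ then exceeds $2\sqrt n/a$ before
dropping to $\lambda-a\sqrt n$ with probability at least $c$. By
\eqref{eq-annulus}, the walk next leaves $B(0,3b\sqrt n/a)$ before entering
$B(0,\sqrt n/a)$ with probability at least $c/\log b$. By Doob's
inequality, it avoids the latter ball for a further $bn$ steps with
probability at least $1/2$. This proves \eqref{eq-onescale}.

Apply \eqref{eq-onescale} with $n=b^j$ to the walk
$V_{b^{j-1}+l}-V_{b^{j-1}}$, $l\ge0$. The resulting event depends only on
the increments in $(b^{j-1},b^{j+2}]$, so these events are independent for
$j\equiv1\pmod3$. One of them with $j\le h$ occurs, except with probability
$Ce^{-ch/\log b}$. By Azuma's maximal inequality,
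$V[0,b^{j-1}]\subseteq B(V_{b^{j-1}},ab^{j/2})$ for all $j\le h$, except
with probability $Che^{-cb}$. When both statements hold, $b^{j-1}+i$ is the
required cut time.
\end{proof}

\subsection{Rounds and sparse sets}
It is convenient to allow a past. For $x\in\ZZ^d$ and a finite set
$A\subset\ZZ^d$, let $\PP_{x,A}$ be the law of the walk with $S_0=x$ whose
departure at time $n$ is a first departure exactly when
\[
 S_n\notin A_n:=A\cup\{S_0,\dots,S_{n-1}\}.
\]
Then $(S_n,A_n)$ is a Markov chain, $\PP=\PP_{0,\emptyset}$, and
$R_n=|A_n\setminus A|$ counts the first departures before time $n$. Both
$S_n$ and $|S_n|^2-n$ are martingales.

Sort the axes into three classes, according to whether they are used by
$\mu_1$ only, by $\mu_2$ only, or by both. If some class contains two axes
$i,j$, fix them and put $\pi(x)=(x_i,x_j)$. Otherwise the model is
$M(3,2,2)$, and we take the projection $\pi(x)=(x_1+x_3,x_2)$ of
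\cite{Qin}. A step with nonzero projection is a \emph{planar move}. Let
$q_1,q_2$ be its probabilities under $\mu_1,\mu_2$. Then $q_1+q_2>0$, and
if $q_k>0$, each of the four unit vectors of $\ZZ^2$ has exactly one
preimage in the support of $\mu_k$.

Let $\HH$ be the lattice generated by the support of $\mu_2$. If $q_2<1$,
then $\HH\cap\ker\pi$ contains a basis vector. If $q_2=1$, then
$\HH=\ZZ e_{d-1}+\ZZ e_d$, and $\pi$ maps $\HH$ isometrically onto $\ZZ^2$.
For $K\ge1$, we call a set \emph{$K$-sparse} if
\begin{itemize}
\item it has at most $K$ points in each fiber $\pi^{-1}(u)$, and
\item in the case $q_2=1$, it has at most $Kr$ points in each square
$\{x+ke_{d-1}+le_d:0\le k,l<r\}$, for every integer $r\ge1$.
\end{itemize}
This property passes to subsets, and the constants add under unions. If $A$
is $K$-sparse, then for all $x$ and all $r\ge1$,
\begin{equation}\label{eq-hole}
 |A\cap B(x,r)|\le CKr^2,\qquad
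 \min\{\|y-x\|_1:y\in(x+\HH)\setminus A\}\le2K .
\end{equation}
For the second bound, consider $\lfloor K\rfloor+1$ consecutive points of
$x+\HH$ in the fiber of $x$ if $q_2<1$, and a square with
$r=\lfloor K\rfloor+1$ if $q_2=1$.

\begin{lemma}\label{lem-types}
For every $(x,A)$, one of the first three steps is a later departure with
probability at least $1/(2d_1)$. There is a constant $C_0\ge3$ such that if
$A$ is $K$-sparse, one of the first $T_K:=\lceil C_0K^{d+2}\rceil$ steps is
a first departure with probability at least $1/2$. In that case each given
axis is used in the first $T_K$ steps with probability at least $c$.
\end{lemma}
\begin{proof}
The first claim is an observation from \cite{CPR}: if the first two steps
are first departures, the second undoes the first with probability
$1/(2d_1)$. Until it makes a first departure, $S$ is a simple random walk
on $x+\HH$ and $A_n=A$. By \eqref{eq-hole} and the local central limit
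theorem, from any position this walk leaves $A$ within $CK^2$ steps with
probability at least $cK^{-d}$. Making $CK^d$ attempts proves the second
claim. The third follows because every axis is used by $\mu_1$ or $\mu_2$.
\end{proof}

Simple random walk on $\HH$ leaves every finite set, so both kinds of
departure, and hence planar moves, occur infinitely often. Let
$\sigma_0=0$, and let $\sigma_t$ be the time at which the $t$-th planar
move is completed. \emph{Round $t$} consists of the departures at times
$\sigma_t\le k<\sigma_{t+1}$. Put $X_t=S_{\sigma_t}$ and $U_t=\pi(X_t)$.
Then $U$ is a planar simple random walk, and all departures in round $t$
are made from the fiber over $U_t$. If $q_2>0$, Lemma \ref{lem-types} shows
that the length of a round has conditional mean at most $C$ given the past.
In all cases, the number of first departures in a round has conditional
mean at most $C$, since if $q_2=0$ each of them ends the round with
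probability $q_1>0$.

\begin{lemma}\label{lem-sparse}
For all $(x,A)$ and $N\ge3$,
\[
 \PP_{x,A}(A_N\setminus A\text{ is not $L^3$-sparse})\le Ce^{-cL^2}.
\]
\end{lemma}
\begin{proof}
We use the restarting argument of \cite[Lemma 2.2]{Qin}. Suppose that, from
every state, the expected number of first departures from a set $F$ within
$N$ steps is at most $m$. Markov's inequality and the strong Markov
property give
\begin{equation}\label{eq-restart}
 \PP_{x,A}\bigl(|F\cap(A_N\setminus A)|\ge j\lceil2m\rceil\bigr)\le2^{-j},
 \qquad j\ge1 .
\end{equation}
For the fiber over $u$ we can take $m=CL$, because
$\sum_{t<N}\PP_{x,A}(U_t=u)\le CL$.

Now let $q_2=1$ and let $F$ be a square of side $r\le N$. Choose $u$ with
$\pi F\subseteq B(u,2r)$. An excursion starts at a visit to $F$ and ends
when $\pi(S)$ leaves $B(u,4r)$. By \eqref{eq-annulus}, after each excursion
the walk avoids $F$ for $N$ steps with probability at least $c/L$. The
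expected number of excursions that start before time $N$ is thus at most
$CL$. Given its starting state, an excursion has mean length at most
$Cr^2$. Let $M$ be the displacement of the first coordinate during the
excursion. This coordinate is constant on $F$, so each first departure from
$F$ adds $1/d_1$ to the compensator of the submartingale $|M|$. At the end
of the excursion $\EE|M|\le(\EE M^2)^{1/2}\le Cr$. Hence we can take
$m=CrL$.

Squares with $r>N$ need no attention, as $|A_N\setminus A|\le N$. Apply
\eqref{eq-restart} with $j$ of order $L^2$, and sum over the at most $N^C$
fibers and remaining squares that meet $B(x,N)$.
\end{proof}

\subsection{The time spent in a small set}
The walk is not elliptic, but by Lemma \ref{lem-types} it soon uses every
axis as long as its past is sparse. This suffices for the next estimate.
The proof combines Kalikow's occupation weights \cite{Kalikow}, which also
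appear in \cite{Qin}, with the contact set argument for the discrete
Alexandrov--Bakelman--Pucci inequality \cite{Lawler82,KT}.

\begin{lemma}\label{lem-abp}
Let $K,r\ge1$, and let $\tau$ be the first time $k$ at which $|S_k-x|>r$ or
$A_k$ is not $K$-sparse. For all $(x,A)$ and all finite $E\subset\ZZ^d$,
\[
 \EE_{x,A}\sum_{k<\tau}\ind_{\{S_k\in E\}}\le CK^Cr|E|^{1/d}.
\]
\end{lemma}
\begin{proof}
Put $T=T_K$ and $Z_k=S_k+\xi$, where $\xi$ is independent of $S$ and
uniform on $\{-T,\dots,T\}^d$. Let $Q$ be the lattice cube with center $x$
and half-side $\rho=\lceil r\rceil+2T$. The exit time $\tau_Q$ of $Z$ from
$Q$ has finite mean. Define
\[
 g_0(u)=\EE\sum_{k<\tau}\ind_{\{S_k=u\}},\qquad
 g_i(u)=\EE\sum_{l<\tau_Q}\ind_{\{Z_l=u,\ Z_{l+1}-Z_l=\pm e_i\}}
 \quad(1\le i\le d).
\]
Given that $k<\tau$ and $S_k=u$, with probability at least $c$ the step at
some time $l\in[k,k+T)$ uses axis $i$. Such an $l$ is less than $\tau_Q$
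for every value of $\xi$, and $Z_l=u$ for one value of $\xi$. Each $l$
arises from at most $T$ values of $k$. Therefore
\begin{equation}\label{eq-elliptic}
 g_0(u)\le CT^{d+1}\min_{1\le i\le d}g_i(u).
\end{equation}

Put $g=g_1+\dots+g_d$ and $a_i=g_i/g$, with $a_i=1/d$ where $g=0$. Let
$f=\ind_E\min_ia_i$ and
$\Delta_i\varphi(u)=\varphi(u+e_i)+\varphi(u-e_i)-2\varphi(u)$. The Markov
chain that steps from $u$ by $\pm e_i$ with probability $a_i(u)/2$ each is
a martingale with unit steps, so it leaves $Q$ in finite mean time. The
expected sum of $f$ along this chain before its exit is a function
$\varphi\ge0$ of the starting point that vanishes outside $Q$ and satisfies
\begin{equation}\label{eq-poisson}
 -\sum_ia_i(u)\Delta_i\varphi(u)=2f(u),\qquad u\in Q .
\end{equation}
Summing the expected increments of $\varphi(Z_l)$ over $l<\tau_Q$ gives
\[
 \sum_{u\in E}\min_ig_i(u)=\sum_{u\in Q}g(u)f(u)=\EE\varphi(Z_0)
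 \le H:=\max\varphi .
\]
Let $y\in\RR^d$ with $\|y\|_1<H/(2\rho+1)$. The maximum of
$\varphi(u)-y\cdot u$ over the cube of half-side $\rho+1$ is attained at
some $u\in Q$. At this point
\[
 \varphi(u+e_i)-\varphi(u)\le y_i\le\varphi(u)-\varphi(u-e_i),
 \qquad1\le i\le d,
\]
so $y$ lies in a box determined by $u$, with side lengths
$-\Delta_i\varphi(u)\ge0$. By \eqref{eq-poisson}, one of these lengths is
zero if $f(u)=0$, and all are at most $2$ if $f(u)>0$. Comparing volumes
gives $(cH/\rho)^d\le2^d|E|$. Together with \eqref{eq-elliptic}, this
proves the lemma.
\end{proof}

\section{The range and the Brownian approximation}\label{sec-range}
In this section $N$ is large, and we work under $\PP_{x,A}$ for a finite
$L^5$-sparse set $A$. All estimates are uniform in such $(x,A)$. Put
$\Lambda=T_{2L^5}\lceil L^2\rceil\le L^C$, and let $\GG$ be the event that
\begin{itemize}
\item[(a)] $A_{N^2}$ is $2L^5$-sparse;
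\item[(b)] any $\Lambda$ consecutive steps among the first $N^2$ include a
first departure, a later departure and a planar move;
\item[(c)] $|S_k-S_l|\le L\sqrt{|k-l|}$ for all $k,l\le N^2$;
\item[(d)] no point occurs more than $L^3$ times among $U_0,\dots,U_N$.
\end{itemize}
Then
\begin{equation}\label{eq-good}
 \PP_{x,A}(\GG^c)\le Ce^{-cL^2}.
\end{equation}
Indeed, (a) follows from Lemma \ref{lem-sparse}. As long as $A_k$ is
$2L^5$-sparse, Lemma \ref{lem-types} gives $\lceil L^2\rceil$ successive
attempts at each requirement in (b), each with conditional success
probability at least $c$. Azuma's inequality gives (c). The number of
visits to a point in (d) is dominated by a geometric variable of mean $CL$.
In each case we finish with a union bound over at most $N^C$ events. On
$\GG$, each of the first $2N$ rounds has length at most $\Lambda$.

\subsection{Returns to the distant past}
Let $b=\lceil\exp(L^{1/3})\rceil$, and let $h$ be the largest integer with
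$b^{h+1}\le N^{1/10}$. Then $h\asymp L^{2/3}$, so the exceptional
probability in Lemma \ref{lem-cut} is at most $\eps_N$. We call a round
$t\ge b^{h+1}$ \emph{exposed} if, for some $1\le j\le h$, a departure in
rounds $t-2b^j,\dots,t$ is made from a vertex of $A_{\sigma_s}$, where
$s=t-b^{j+1}$.

\begin{lemma}\label{lem-exposed}
For $\sqrt N\le n\le N$, the expected number of exposed rounds $t<n$ is at
most $n\eps_N$.
\end{lemma}
\begin{proof}
By \eqref{eq-good}, it suffices to count on $\GG$. There, all departures in
rounds $t-2b^j,\dots,t$ are made within distance
$\rho_j=L\sqrt{2\Lambda b^j}$ of $X_t$. So if $t$ is exposed, either $X_t$
is within $\rho_h$ of $A$, or for some $j$ it is within $\rho_j$ of a
vertex from which the walk departed before round $t-b^{j+1}$.

For the first possibility, put $r=L\sqrt{\Lambda n}\ge\rho_h$. On $\GG$ the
walk stays in $B(x,r)$ up to time $\sigma_n$. By \eqref{eq-hole}, at most
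$CL^5r^2\rho_h^d$ points of this ball are within $\rho_h$ of $A$. Since
$\rho_h\le L^Cn^{1/10}$ and $d\ge3$, Lemma \ref{lem-abp} bounds the
expected count by
\[
 L^Cr^{1+2/d}\rho_h\le L^Cn^{5/6+1/10}=L^Cn^{14/15}.
\]

For the second possibility, fix $j$ and put $M=b^{j+1}$ and
$r=L\sqrt{\Lambda M}\ge\rho_j$. For each multiple $s<n$ of $M$, let $E_s$
be the set of points of $B(X_s,r)$ within $\rho_j$ of
$\{S_k:k<\sigma_s\}$. If a round $t\in[s,s+M)$ is to be counted, then
$X_t\in E_s$, because $t-M<s$.

To bound $|E_s|$ on $\GG$, divide rounds $0,\dots,s-1$ into groups of $b^j$
consecutive rounds. The departure vertices of a group form a set of
diameter at most $\rho_j$. If the group contributes to $E_s$, this set lies
in $B(X_s,3r)$. By (d), at most $CL^3r^2$ of the first $s$ rounds begin in
that ball, so at most $CL^3r^2/b^j\le L^Cb$ groups contribute. Thus
\begin{equation}\label{eq-volume}
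 |E_s|\le L^Cb\rho_j^d .
\end{equation}
The set $E_s$ is determined at time $\sigma_s$. Apply Lemma \ref{lem-abp}
at this time, on the event that \eqref{eq-volume} holds. On $\GG$, the
stopping rule of that lemma with $K=2L^5$ is not triggered during the next
$M$ rounds. The expected count for this block is therefore at most
\[
 L^Cr\rho_jb^{1/d}\le L^CMb^{1/d-1/2}\le L^CMb^{-1/6}.
\]
Summing over at most $2n/M$ blocks and over $j\le h$ gives
$L^Cnb^{-1/6}$, which completes the proof.
\end{proof}

\subsection{Independent blocks and the proof of Theorem \ref{thm-ip}}
We now drive several walks with the same randomness. Let
$\omega_t=(\eta_t,\chi_{t,1},\chi_{t,2},\dots)$, $t\ge0$, where all the
variables are independent, $\eta_t$ is a uniform unit vector of $\ZZ^2$,
and $\chi_{t,i}$ is uniform on $[0,1]$. At the $i$-th step of round $t$,
use $\chi_{t,i}$ to sample a vector from the law $\mu_1$ or $\mu_2$ that
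currently applies. If its projection is zero, step by this vector.
Otherwise, step by the preimage of $\eta_t$ in the support of the same law.
This produces a walk with law $\PP_{x,A}$, and $U_{t+1}-U_t=\eta_t$
whatever $(x,A)$ is.

Let $Y_t\in\ZZ^2$ record the length of round $t$ and the number of first
departures in it. Let $S^{(s)}$ be the walk with empty past driven by
$\omega_s,\omega_{s+1},\dots$, with its rounds numbered from $s$, and let
$Y^{(s)}_t$, $t\ge s$, be its records. The following implication holds by
induction on the steps:
\begin{equation}\label{eq-forget}
 \text{no departure in rounds $k,\dots,t$ is made from $A_{\sigma_k}$}
 \quad\Longrightarrow\quad Y_t=Y_t^{(k)} .
\end{equation}

\begin{proposition}\label{prop-lln}
There is $p\in(0,1)$, depending only on the model, such that for all large
$N$, all $x$ and all finite $L^5$-sparse $A$,
\[
 \PP_{x,A}\Bigl(\max_{k\le N}|R_k-pk|>N\eps_N\Bigr)\le\eps_N .
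\]
\end{proposition}
\begin{proof}
Put $\ell=\lceil\sqrt N\rceil$. For each $t$, let
$s=\ell\lfloor t/\ell\rfloor$ and $\widetilde Y_t=Y_t^{(s)}$. Suppose that
$t-s\ge b^{h+1}$, that round $t$ is exposed for neither $S$ nor $S^{(s)}$,
and that the backward walk $V_i=U_{t-i}-U_t$ has a cut time $i\le2b^j$ as
in Lemma \ref{lem-cut}. Put $k=t-i$. The fibers used in rounds $k,\dots,t$
differ from those used in rounds $t-b^{j+1},\dots,k-1$. This is true for
both walks, since they have the same planar increments. As round $t$ is not
exposed, both walks satisfy the hypothesis of \eqref{eq-forget}, and hence
$Y_t=Y_t^{(k)}=\widetilde Y_t$.

At most $CN^{3/5}$ values of $t<N$ have $t-s<b^{h+1}$. Apply Lemma
\ref{lem-cut} to the others, and Lemma \ref{lem-exposed} to $S$ with $n=N$
and to each $S^{(s)}$ with $n=\ell$. We obtain
\begin{equation}\label{eq-disagree}
 \EE\,|\{t<N:Y_t\ne\widetilde Y_t\}|\le N\eps_N .
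\end{equation}
Let $\widehat Y_t=\widetilde Y_t\ind_{\{\|\widetilde Y_t\|_\infty\le\Lambda\}}$.
On $\GG$ we have
$|Y_t-\widehat Y_t|\le2\Lambda\ind_{\{Y_t\ne\widetilde Y_t\}}$ for $t<N$.
The sums of $\widehat Y_t$ over successive blocks of length $\ell$ are
independent, identically distributed and bounded by $2\Lambda\ell$. Write
their mean as $\ell y_N$; it does not depend on $(x,A)$. By Doob's
inequality,
\[
 \EE\max_{k\le N}\Bigl|\sum_{t<k}\widehat Y_t-ky_N\Bigr|\le C\Lambda N^{3/4}.
\]
Since $\sum_{t<k}Y_t=(\sigma_k,R_{\sigma_k})$, it follows from
\eqref{eq-good}, \eqref{eq-disagree} and Markov's inequality that
\begin{equation}\label{eq-rounds}
 \PP_{x,A}\Bigl(\max_{k\le N}\bigl|(\sigma_k,R_{\sigma_k})-ky_N\bigr|
 >N\eps_N\Bigr)\le\eps_N .
\end{equation}

Use \eqref{eq-rounds} with $A=\emptyset$ and $k=N$, at the two scales $N$
and $N'\in[N,2N]$. The two approximations hold together with positive
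probability, so $|y_N-y_{N'}|\le3\eps_N$. Summing over dyadic scales shows
that $y_N$ converges to a finite limit $(\lambda,\alpha)$, and that
\eqref{eq-rounds} remains true with this limit in place of $y_N$. Here
$\lambda\ge1$, since $\sigma_k\ge k$. Put $p=\alpha/\lambda\in[0,1]$. A time
$k\le N$ belongs to some round $t\le N$, and on $\GG$,
\[
 |R_k-pk|\le\Lambda+|R_{\sigma_t}-\alpha t|+|\sigma_t-\lambda t| .
\]
This gives the stated estimate. Finally, by (b), both $R_N$ and $N-R_N$ are
at least $\lfloor N/\Lambda\rfloor$ on $\GG$. Hence
$\min(p,1-p)\ge1/(2\Lambda)-\eps_N$, which is positive for large $N$.
\end{proof}

With this $p$, the matrix $\Sigma$ of Theorem \ref{thm-ip} is diagonal with
positive diagonal entries.

\begin{proposition}\label{prop-bm}
For each $(x,A)$, the walk can be coupled with a Brownian motion $W$ with
covariance $\Sigma$ so that, for all large $N$ for which $A$ is
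$L^5$-sparse,
\[
 \PP_{x,A}\Bigl(\max_{k\le N}|S_k-x-W_k|>\sqrt N\eps_N\Bigr)\le\eps_N,
 \qquad \EE_{x,A}|S_N-x-W_N|\le\sqrt N\eps_N .
\]
\end{proposition}
\begin{proof}
Let $\beta^1,\dots,\beta^d$ be independent standard Brownian motions. Put
$\tau^i(0)=0$, and let $\tau^i(l+1)$ be the first time after $\tau^i(l)$ at
which $\beta^i$ has moved by one. Construct $S$ by choosing the axis of
each step with independent randomness, and by using
$\beta^i(\tau^i(l))-\beta^i(\tau^i(l-1))$ as the sign of the $l$-th step
along axis $i$. If $n^i_k$ of the first $k$ steps use axis $i$, the $i$-th
coordinate of $S_k-x$ is $\beta^i(\tau^i(n^i_k))$. Set
$W^i_t=\beta^i(\Sigma_{ii}t)$.

The processes $\tau^i(l)-l$ and
\[
 n^i_k-\frac{R_k}{d_1}\ind_{\{i\le d_1\}}
      -\frac{k-R_k}{d_2}\ind_{\{i>d-d_2\}}
\]
are martingales whose increments have bounded variance. They stay within
$N^{3/4}$ of zero up to time $N$, except with probability $CN^{-1/2}$. By
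Proposition \ref{prop-lln}, with probability at least $1-2\eps_N$ we have
$|\tau^i(n^i_k)-\Sigma_{ii}k|\le3N\eps_N$ for all $i$ and all $k\le N$.
Except with probability $Ce^{-cL^2}$, each $\beta^i$ oscillates by at most
$L\sqrt{N\eps_N}$ on every subinterval of $[0,2N]$ of length $3N\eps_N$.
This proves the first bound. The second follows by the Cauchy--Schwarz
inequality, since $\EE|S_N-x|^2=\EE|W_N|^2=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ip}]
Take $(x,A)=(0,\emptyset)$ and $N=2^j$ in Propositions \ref{prop-lln} and
\ref{prop-bm}. The coupling does not depend on $N$, and
$\sum_j\eps_{2^j}<\infty$, so the Borel--Cantelli lemma gives both almost
sure estimates. Convergence in law follows by Brownian scaling.
\end{proof}

\section{Return probabilities and the escape rate}\label{sec-return}

We place the target at the origin and let the starting point vary. Let
$\gamma_m$ be the centered Gaussian density with covariance $m\Sigma$, and
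put
\[
 w_m(x)=\frac{\sqrt m}{(\sqrt m+|x|)^{d+1}},\qquad
 K(r)=(\log r)^4,\qquad\theta=16^{d+2}.
\]
The weight $w_m$ will collect the errors in the Gaussian approximation. We
have $\gamma_m\le Cw_m\le Cm^{-d/2}$ and $\sum_{x\in\ZZ^d}w_m(x)\le C$ for
$m\ge1$. Distinguishing whether $|S_k-x|\le|x|/2$ and using Azuma's
inequality, we get for all $(x,A)$ and $k\le\theta m$,
\begin{equation}\label{eq-azuma}
 \EE_{x,A}w_m(S_k)\le w_m(x/2)+Cm^{-d/2}e^{-c|x|^2/m}\le Cw_m(x).
\end{equation}

\subsection{Approaching the target through a sparse past}

\begin{lemma}\label{lem-step}
There is $C_1$ such that, for all large $m$, for $N=(\theta-1)m$ and for
all $(x,A)$,
\begin{equation}\label{eq-stepw}
 \EE_{x,A}w_m(S_N)\le C_1\gamma_{\theta m}(x)+\tfrac12w_{\theta m}(x).
\end{equation}
If $|x|>m$ or $A\cap B(x,N)$ is $K(\theta m)$-sparse, then also
\begin{equation}\label{eq-stepg}
 |\EE_{x,A}\gamma_m(S_N)-\gamma_{\theta m}(x)|\le\eps_mw_{\theta m}(x).
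\end{equation}
\end{lemma}
\begin{proof}
For $|x|\ge\sqrt{\theta m}$ we have
$w_m(x/2)\le4^{d+1}\theta^{-1/2}w_{\theta m}(x)=w_{\theta m}(x)/4$. By
\eqref{eq-azuma}, the left side of \eqref{eq-stepw} is thus at most
$w_{\theta m}(x)/2$ when $|x|\ge C_2\sqrt m$, for a large constant $C_2$.
For the other $x$, it is at most $m^{-d/2}\le C_1\gamma_{\theta m}(x)$.

If $|x|>\sqrt m\log m$, Azuma's inequality bounds both terms on the left of
\eqref{eq-stepg} by $Cm^{-d/2}e^{-c|x|^2/m}$, which is enough. Otherwise
$|x|\le m$. Replacing $A$ by $A\cap B(x,N)$ does not affect the first $N$
steps, and $K(\theta m)\le(\log N)^5$, so Proposition \ref{prop-bm}
applies. The function $\gamma_m$ has Lipschitz constant $Cm^{-(d+1)/2}$,
and $\EE\gamma_m(x+W_N)=\gamma_{\theta m}(x)$. The left side of
\eqref{eq-stepg} is therefore at most $Cm^{-d/2}\eps_N$, while
$w_{\theta m}(x)\ge cm^{-d/2}(\log m)^{-d-1}$.
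\end{proof}

Fix a large integer $r_0$. For an integer $r\ge r_0$, let $\DD_n(r)$ be the
event that $A_n\cap B(0,r')$ is $K(r')$-sparse for every integer $r'\ge r$.
This event decreases with $n$ and increases with $r$.

\begin{lemma}\label{lem-approach}
For all $(x,A)$, $n\ge1$ and $r\ge r_0$,
\[
 \PP_{x,A}\bigl(|S_n|\le r,\ \DD_n(r)\bigr)\le Cr^{d+1}w_n(x).
\]
\end{lemma}
\begin{proof}
Put $m_j=\theta^jr^2$ and $n_j=n+m_0-m_j$, and let $J$ be the largest index
with $n_J\ge0$. For $0\le j\le J$, define
\[
 \Gamma_j=\EE_{x,A}[\gamma_{m_j}(S_{n_j});\DD_{n_j}(r)],\qquad
 \Omega_j=\EE_{x,A}[w_{m_j}(S_{n_j});\DD_{n_j}(r)].
\]
On $\DD_{n_{j+1}}(r)$, the state at time $n_{j+1}$ satisfies the hypothesis
of \eqref{eq-stepg} with $m=m_j$, because
$B(z,(\theta-1)m)\subseteq B(0,\theta m)$ when $|z|\le m$. The Markov
property gives
\[
 \Gamma_j\le\Gamma_{j+1}+\eps_{m_j}\Omega_{j+1},\qquad
 \Omega_j\le C_1\Gamma_{j+1}+\tfrac12\Omega_{j+1}.
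\]
Thus $H_j=\max(\Gamma_j,\Omega_j/(2C_1))$ satisfies
$H_j\le(1+2C_1\eps_{m_j})H_{j+1}$. Since $\sum_j\eps_{m_j}\le C$, we obtain
$\Omega_0\le CH_J$. We have $n_J\le n<\theta m_J$ and $m_J\le n+r^2$, so
\eqref{eq-azuma} gives $H_J\le Cw_{m_J}(x)\le Crw_n(x)$. The lemma follows
because $w_{m_0}\ge cr^{-d}$ on $B(0,r)$.
\end{proof}

\subsection{The largest dense scale and the proof of Theorem \ref{thm-upper}}
For a walk with empty past, the sparsity condition can be removed. A walk
that ends at the target is unlikely to come near it except at the very
beginning and the very end, and Lemma \ref{lem-sparse} controls these two
short pieces.

\begin{proposition}\label{prop-dense}
For all $x$, $n\ge1$ and $r\ge r_0$,
\[
 \PP_{x,\emptyset}\bigl(S_n=0,\ \DD_n(r)^c\bigr)\le Cr^{-1}w_n(x).
\]
\end{proposition}
\begin{proof}
Since $A_n$ is finite, $\DD_n(r)$ holds for all large $r$. It therefore
suffices to show that
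\[
 F_r=\{S_n=0\}\cap\DD_n(r+1)\cap\DD_n(r)^c
\]
has probability at most $Cr^{-2}w_n(x)$. On $F_r$, the set $A_n\cap B(0,r)$
is not $K(r)$-sparse. Put $s=r^{4d+8}$. If $r_0$ is large, then
$(\log4s)^3\le K(r)/2$. By Lemma \ref{lem-sparse}, from any state, the
vertices added in at most $4s$ steps fail to form a $K(r)/2$-sparse set
with probability at most $\delta_r=Ce^{-c(\log r)^2}$. This decays faster
than every power of $s$.

If $n\le4s$, we may assume $|x|\le n$, so that $w_n(x)\ge cs^{-d-1}$, and
the bound $\PP_{x,\emptyset}(F_r)\le\delta_r$ suffices. Let $n>4s$. On
$F_r$, at least one of the following occurs.

(i) \emph{The walk is in $B(0,r)$ at some time $t\in[s,n-s]$.} Apply Lemma
\ref{lem-approach} with radius $r+1$ on $[0,t]$ and on $[t,n]$. Since
$t^{d/2}w_t(x)$ is nondecreasing in $t$, this case contributes at most
\[
 Cr^{2d+2}\sum_{t=s}^{n-s}\frac{w_t(x)}{(n-t)^{d/2}}
 \le Cr^{2d+2}w_n(x)\sum_{t=s}^{n-s}\Bigl(\frac n{t(n-t)}\Bigr)^{d/2}
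 \le Cr^{2d+2}s^{-1/2}w_n(x),
\]
and $r^{2d+2}s^{-1/2}=r^{-2}$.

(ii) \emph{The set $A_s\cap B(0,r)$ is not $K(r)/2$-sparse.} This forces
$|x|\le2s$. Lemma \ref{lem-approach} on $[s,n]$ bounds the contribution by
$C\delta_rr^{d+1}n^{-d/2}\le C\delta_r(rs)^{d+1}w_n(x)$.

(iii) \emph{The set $A_n\setminus A_{n-s}$ is not $K(r)/2$-sparse.} On
$F_r$ we have $|S_{n-s}|\le s$, and $\DD_{n-s}(s)$ holds. Lemma
\ref{lem-approach} with radius $s$ on $[0,n-s]$, followed by the Markov
property, bounds the contribution by $C\delta_rs^{d+1}w_n(x)$.

Each of the three bounds is at most $Cr^{-2}w_n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Lemma \ref{lem-approach} and Proposition \ref{prop-dense}, with $r=r_0$ and
$x=-v$, give $\PP(S_n=v)\le Cw_n(v)$. This implies the first bound in
\eqref{eq-upper}, and the second follows by summation.

The test of Dvoretzky and Erd\H os \cite{DE} states that standard Brownian
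motion in $\RR^d$ lies within distance $\sqrt t\,\psi(t)$ of the origin for
arbitrarily large $t$ with probability zero if
$\sum_j\psi(2^j)^{d-2}<\infty$, and with probability one otherwise.
Applying it to constant multiples of $\psi$ gives the analogue of
\eqref{eq-test} for $W$, in continuous time. Put
$\psi_0(t)=(\log(2+t))^{-2}$ and $\psi_1=\max(\psi,\psi_0)$. The series
converges for $\psi_0$, so it behaves in the same way for $\psi$ and
$\psi_1$. By Theorem \ref{thm-ip}, almost surely
$|S_{\lfloor t\rfloor}-W_t|=o(\sqrt t\,\psi_0(t))$.

In the convergent case, $|W_t|/(\sqrt t\,\psi_1(t))\to\infty$, and
\eqref{eq-test} follows. In the divergent case, choose $t_k\to\infty$ with
$|W_{t_k}|=o(\sqrt{t_k}\,\psi_1(t_k))$. Since
$|W_t|/(\sqrt t\,\psi_0(t))\to\infty$, we have $\psi_1(t_k)=\psi(t_k)$ for
large $k$. Hence $|S_n|=o(\sqrt n\,\psi(n))$ along $n=\lfloor t_k\rfloor$.
\end{proof}

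\subsection{Overlapping walks and the proof of Theorem \ref{thm-lower}}
The upper bound lets us use \eqref{eq-stepg} in the other direction. This
brings the walk within a bounded distance of the target, and a shared axis
allows us to prescribe the last steps.

\begin{proof}[Proof of Theorem \ref{thm-lower}]
We work under $\PP_{-v,\emptyset}$ with $|v|\le\sqrt n$. Translating
\eqref{eq-upper} and Proposition \ref{prop-dense}, we have for $t\ge n/2$,
$u\in\ZZ^d$ and $r\ge r_0$,
\begin{equation}\label{eq-local}
\begin{gathered}
 \PP_{-v,\emptyset}(S_t=u)\le Cn^{-d/2},\\
 \PP_{-v,\emptyset}\bigl(S_t=u,\ A_t\cap B(u,r)\text{ is not $K(r)$-sparse}\bigr)
 \le Cr^{-1}n^{-d/2}.
\end{gathered}
\end{equation}
Let $m$ be a large integer and $n\ge2m$. Put $m_j=\theta^jm$, let $J$ be the
largest index with $m_J\le n/2$, and set
$\Gamma_j=\EE_{-v,\emptyset}\gamma_{m_j}(S_{n-m_j})$. We have
$m_J>n/(2\theta)$, and $|S_{n-m_J}|\le3\sqrt n$ with probability at least
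$3/4$. Thus $\Gamma_J\ge c_1n^{-d/2}$, with $c_1$ independent of $m$. Apply
\eqref{eq-stepg} at time $n-m_{j+1}$ when its sparsity hypothesis holds,
and use \eqref{eq-local} with $r=m_{j+1}$. Since the lattice sums of
$\gamma_{m_{j+1}}$ and $w_{m_{j+1}}$ are bounded,
\[
 \Gamma_j\ge\Gamma_{j+1}-C(\eps_{m_j}+m_j^{-1})n^{-d/2}.
\]
For large $m$, it follows that $\Gamma_0\ge c_1n^{-d/2}/2$. Write
$z=S_{n-m}$ and $A=A_{n-m}\cap B(z,m)$. By \eqref{eq-local}, the event that
$|z|>m^{2/3}$ or $A$ is not $K(m)$-sparse contributes at most
$c_1n^{-d/2}/4$ to $\Gamma_0$ when $m$ is large. Hence
\begin{equation}\label{eq-near}
 \PP_{-v,\emptyset}\bigl(|z|\le m^{2/3},\ A\text{ is $K(m)$-sparse}\bigr)
 \ge cn^{-d/2}.
\end{equation}

On this event we construct a path of exactly $m$ steps from $z$ to $0$ that
has positive probability under $\PP_{z,A}$. As long as the current position
$u$ is outside $\HH$, follow a shortest path in $u+\HH$ to the complement
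of $A$. Then take a step that decreases the absolute value of one of the
first $d-d_2$ coordinates. The steps inside $u+\HH$ start from $A$, so they
are later departures. No coset of $\HH$ is entered twice, so the last step
is a first departure, and it is allowed because $d-d_2\le d_1$. By
\eqref{eq-hole}, the path reaches $\HH$ in at most $Cm^{2/3}K(m)$ steps.

Let $e$ be a basis vector in the supports of both laws. The pair of steps
$e,-e$ is always allowed, and it may be followed by any step in the support
of $\mu_2$. We can thus follow a shortest path in $\HH$ to the origin at a
cost of three steps per edge. The total length is at most
$Cm^{2/3}K(m)\le m$ for large $m$. Since $n+\|v\|_1$ is even, an even
number of steps remains, and we fill them with pairs $e,-e$.

Now fix $m$ and put $n_0=2m$. The path has probability at least
$(2d)^{-m}$, so \eqref{eq-near} gives $\PP(S_n=v)\ge cn^{-d/2}$. Summing
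over the times $k\ge\max(n,n_0,|v|^2)$ of the right parity and using
\eqref{eq-upper} proves the last assertion.
\end{proof}

\begin{remark}
(i). The overlap is used only to construct the final path. We do not prove
the lower bound at a prescribed vertex when $d_1+d_2=d$.\\
(ii). The proof gives no formula for $p$. The exponent $1/3$ in Theorem
\ref{thm-ip} comes from balancing the error $\exp\{-cL/(\log b)^2\}$ of
Lemma \ref{lem-cut} against the error $b^{-1/6}$ of Lemma
\ref{lem-exposed}, and we do not expect it to be optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHR} O. Angel, M. Holmes and A. Ram\'irez.
Balanced excited random walk in two dimensions.
\emph{Ann. Probab.} 51 (2023), 1421--1448.

\bibitem{BKS} I. Benjamini, G. Kozma and B. Schapira.
A balanced excited random walk.
\emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 459--462.

\bibitem{BW} I. Benjamini and D. B. Wilson.
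Excited random walk.
\emph{Electron. Comm. Probab.} 8 (2003), 86--92.

\bibitem{BSZ} E. Bolthausen, A.-S. Sznitman and O. Zeitouni.
Cut points and diffusive random walks in random environment.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 527--555.

\bibitem{CPR} D. Camarena, G. Panizo and A. F. Ram\'irez.
An overview of the balanced excited random walk.
In \emph{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius},
Progr. Probab. 77, Birkh\"auser, 2021, 207--217.

\bibitem{DE} A. Dvoretzky and P. Erd\H os.
Some problems on random walk in space.
In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 1951, 353--367.

\bibitem{EK} D. Elboim and G. Kozma.
Once-reinforced random walk in high dimensions.
arXiv:2601.17972, 2026.

\bibitem{HS} M. Holmes and R. Sun.
A monotonicity property for random walk in a partially random environment.
\emph{Stochastic Process. Appl.} 122 (2012), 1369--1396.

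\bibitem{Kalikow} S. A. Kalikow.
Generalized random walk in a random environment.
\emph{Ann. Probab.} 9 (1981), 753--768.

\bibitem{KZ} E. Kosygina and M. P. W. Zerner.
Excited random walks: results, methods, open problems.
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.

\bibitem{KT} H.-J. Kuo and N. S. Trudinger.
Linear elliptic difference inequalities with random coefficients.
\emph{Math. Comp.} 55 (1990), 37--53.

\bibitem{Lawler82} G. F. Lawler.
Weak convergence of a random walk in a random environment.
\emph{Comm. Math. Phys.} 87 (1982), 81--87.

\bibitem{Lawler96} G. F. Lawler.
Cut times for simple random walk.
\emph{Electron. J. Probab.} 1 (1996), paper no. 13.

\bibitem{LL} G. F. Lawler and V. Limic.
\emph{Random Walk: A Modern Introduction}.
Cambridge University Press, 2010.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner.
Values of Brownian intersection exponents, II: Plane exponents.
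\emph{Acta Math.} 187 (2001), 275--308.

\bibitem{PQ} Y. Peres and S. Qin.
Transience of a balanced excited random walk with vertical motion on return
visits. arXiv:2611.41119, 2026.

\bibitem{PSS} Y. Peres, B. Schapira and P. Sousi.
Martingale defocusing and transience of a self-interacting random walk.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1009--1022.

\bibitem{PW} J. G. Propp and D. B. Wilson.
Exact sampling with coupled Markov chains and applications to statistical
mechanics. \emph{Random Structures Algorithms} 9 (1996), 223--252.

\bibitem{Qin2} S. Qin.
Recurrence and range of the balanced excited random walk $M(2,1,2)$.
arXiv:2609.30045, 2026.

\bibitem{Qin} S. Qin.
Transience of overlapping balanced excited random walks in dimensions at
least three. arXiv:2611.41075, 2026.

\end{thebibliography}
\end{document}
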